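\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=0.8in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title{Nordhaus--Gaddum Inequalities for the Spectral Radius of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $G$, let $\lambda^{(p)}(G)$ be its $p$-spectral radius and let $\lambda(G)=\lambda^{(r)}(G)$ be its spectral radius. Nikiforov asked for a tight upper bound on $\lambda^{(p)}(G)+\lambda^{(p)}(\overline G)$. We solve this problem whenever $r$ and $p$ exceed an absolute constant: if the number $n$ of vertices is large, then every extremal hypergraph is a complete split hypergraph or the complement of one. In particular, for all but finitely many $r$ and for every $n$,
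\[
\lambda(G)+\lambda(\overline G)\le \frac{2}{\left(2-2^{-1/(r-1)}\right)^{r-1}}\,n^{r-1},
\]
and the constant is best possible. For $r=2$ the same expression gives Terpai's constant $4/3$. The proof combines a local analysis of the Perron vectors with an asymptotically sharp entropy bound on the degrees of a hypergraph.
\end{abstract}

\section{Introduction}

A Nordhaus--Gaddum inequality bounds the sum or the product of the values that a parameter takes on a graph and on its complement. The name comes from~\cite{NG}, where the parameter is the chromatic number, and many later examples are collected in~\cite{AH}.

For the largest adjacency eigenvalue $\lambda_1$ of a graph of order $n$, Nosal~\cite{Nosal} showed that $\lambda_1(G)+\lambda_1(\overline G)\le\sqrt2\,n$. Nikiforov~\cite{Nik07} conjectured that the right constant is $4/3$. After progress by Csikv\'ari~\cite{Csi}, the conjecture was proved by Terpai~\cite{Ter}. The extremal graphs are complete split graphs and their complements, as shown by Liu~\cite{Liu} for large $n$ and by Cheng and Weng~\cite{CW} for all $n$. Recently Agarwal et al.~\cite{Aga} found a short proof of Terpai's theorem. If $x$ is a Perron vector of a graph $G$ with loops allowed, then the \emph{deficit vector} $(\sum_v x_v)\one-\lambda_1(G)x$ equals $A(\overline G)x$ and so is nonnegative. Their proof compares this vector with a nonnegative eigenvector of $\overline G$.

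We study the same problem for hypergraphs. An \emph{$r$-graph} $G$ is a family of $r$-subsets of a vertex set $V$, and $\overline G$ consists of the remaining $r$-subsets. The \emph{$p$-spectral radius}, introduced by Keevash, Lenz and Mubayi~\cite{KLM}, is
\[
\lambda^{(p)}(G)=\max\Big\{r!\sum_{e\in G}\prod_{v\in e}x_v\ :\ \sum_{v\in V}|x_v|^p=1\Big\}.
\]
The \emph{spectral radius} is $\lambda(G)=\lambda^{(r)}(G)$. It is $(r-1)!$ times the largest eigenvalue of the adjacency tensor of Cooper and Dutle~\cite{CD}, and it equals $\lambda_1(G)$ when $r=2$. H\"older's inequality extends Nosal's bound to
\begin{equation}\label{eq:nosal}
\lambda^{(p)}(G)+\lambda^{(p)}(\overline G)\le 2^{1/p}\,n^{r-r/p}.
\end{equation}
Nikiforov~\cite{Nik14} gave a bound with this leading term and asked for a tight one. We know of no earlier improvement of the constant $2^{1/p}$ for $r\ge3$ and $p>1$.

The \emph{complete split $r$-graph} $CS^r_{n,k}$ has $n$ vertices, and its edges are all $r$-sets that meet a fixed set of $k$ vertices. Our main result solves Nikiforov's problem for all large $r$ and $p$, with no restriction on their relative size.

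\begin{theorem}\label{thm:structure}
There is an absolute constant $C$ with the following property. Let $r\ge C$ be an integer, let $p\ge C$ be real, and let $n$ be sufficiently large in terms of $r$ and $p$. If $G$ maximizes $\lambda^{(p)}(G)+\lambda^{(p)}(\overline G)$ among $r$-graphs on $n$ vertices, then $G$ or $\overline G$ is a complete split $r$-graph.
\end{theorem}

For the spectral radius, the resulting constant has a closed form. Put
\[
c_r=\frac{2}{\left(2-2^{-1/(r-1)}\right)^{r-1}}.
\]

\begin{theorem}\label{thm:value}
Let $r\ge C$. For every $n$ and every $r$-graph $G$ on $n$ vertices,
\[
\lambda(G)+\lambda(\overline G)\le c_r\,n^{r-1}.
\]
\end{theorem}

The next proposition shows that $c_r$ cannot be lowered.

\begin{proposition}\label{prop:split}
For each fixed $r\ge2$, as $n\to\infty$,
\[
\max_k\Big(\lambda(CS^r_{n,k})+\lambda\big(\overline{CS^r_{n,k}}\big)\Big)=(c_r+o(1))\,n^{r-1}.
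\]
\end{proposition}

\begin{proof}
Let $s=r-1$, let $T$ be the fixed $k$-set, let $R=V\setminus T$, and put $Y=|R|$. We may assume $0<Y<n$, since otherwise the sum is at most $n^s$. By H\"older's inequality, monomials with a repeated variable contribute $o(n^s)$. So we may replace the two defining polynomials by
\[
P(z)=\Big(\sum_{v\in V}z_v\Big)^r-\Big(\sum_{v\in R}z_v\Big)^r\qquad\text{and}\qquad\Big(\sum_{v\in R}z_v\Big)^r.
\]
The second has maximum $Y^s$. For the first, write $S=(X^s+Y^s)^{1/s}$ and let $X>0$ solve
\begin{equation}\label{eq:curve}
X+Y-XY/S=n.
\end{equation}
The solution is unique, because the left side increases with $X$. Put $\alpha=X/S$ and $\beta=Y/S$, and let $x$ equal $1$ on $T$ and $\alpha$ on $R$. Then $\sum_vx_v=X$ and $\frac1r\partial_vP(x)=X^sx_v^s$ for every $v$. For $z\ge0$, apply the AM--GM inequality to the ratios $z_v/x_v$ in each monomial. This gives $P(z)\le X^s\sum_vz_v^r$, with equality at $z=x$. Hence the two maxima add up to $S^s$.

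By \eqref{eq:curve}, we have $n/S=1-(1-\alpha)(1-\beta)$, where $\alpha^s+\beta^s=1$. The product $(1-\alpha)(1-\beta)$ vanishes at both ends of this arc. At a critical point, $\alpha^{s-1}(1-\alpha)=\beta^{s-1}(1-\beta)$. Dividing by $\alpha^s\beta^s$ and taking reciprocals gives $\alpha+\dots+\alpha^s=\beta+\dots+\beta^s$. So the maximum is at $\alpha=\beta=2^{-1/s}$, where $S^s=c_rn^s$. This value is approached by taking $Y$ to be an integer nearest to $n/(2-2^{-1/s})$.
\end{proof}

Since $c_2=4/3$, the bound of Theorem~\ref{thm:value} also holds for graphs. We expect it in every uniformity.

\begin{conjecture}\label{con}
The conclusion of Theorem~\ref{thm:value} holds for all $r\ge2$.
\end{conjecture}

Our proof does not cover $3\le r<C$. The constant $C$ comes from a compactness argument, and we have not computed it. For the remaining uniformities we have only the following bound, which improves on \eqref{eq:nosal} unless $r$ is $3$ or $5$.

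\begin{proposition}\label{prop:general}
For every $r\ge2$ and every $r$-graph $G$ on $n$ vertices,
\[
\lambda(G)+\lambda(\overline G)\le(4/3)^{1/\lfloor r/2\rfloor}\,n^{r-1}.
\]
\end{proposition}

For comparison, up to errors $O(r^{-2})$ the three constants are
\[
2^{1/r}\approx1+\frac{\ln2}{r},\qquad (4/3)^{1/\lfloor r/2\rfloor}\approx1+\frac{\ln(16/9)}{r},\qquad c_r\approx1+\frac{(\ln2)^2}{r}.
\]

For graphs, the deficit vector is linear in $x$, and one inner product with the other eigenvector suffices. For $r$-graphs it has degree $r-1$, and we can use it only after the approximate shape of the two Perron vectors is known. Section~\ref{sec:background} expresses $\lambda^{(p)}$, to first order in $1/p$, as an entropy of the degrees. Section~\ref{sec:entropy} bounds this entropy and describes the near-extremal cases. Section~\ref{sec:max} uses optimality conditions and the eigenvalue equations, written in one lemma in terms of the deficit vector, to pass from approximate to exact structure, and proves Theorems~\ref{thm:structure} and~\ref{thm:value}. Section~\ref{sec:general} proves Proposition~\ref{prop:general}.

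\section{Background on looped hypergraphs}\label{sec:background}

The symbols $\E$ and $\Prob$ refer to independent, uniformly random vertices of a finite set $V$ with $|V|=n$. For a tuple or set $\sigma$ of vertices and $x\in\mathbb R^V$, we write $x_\sigma$ for the product of the entries of $x$ over $\sigma$. Powers of vectors are taken entrywise. From now on $p\ge2$.

A \emph{looped $r$-graph} is a symmetric function $f\colon V^r\to\{0,1\}$. Its \emph{density} is $a=\E f$, and the \emph{degree} of $v$ is $g_v=\E_\sigma f(v,\sigma)$, where $\sigma\in V^{r-1}$. Define
\[
\Lambda(f)=\max\big\{\E_{\tau\in V^r}[f(\tau)x_\tau]\ :\ \E|x|^p=1\big\}.
\]
The constant vector and H\"older's inequality give
\begin{equation}\label{eq:holder}
a\le\Lambda(f)\le a^{1-1/p}.
\end{equation}
For an $r$-graph $G$, let $f_G$ be the indicator of the orderings of its edges. Then $\Lambda(f_G)=\lambda^{(p)}(G)/n^{r-r/p}$. Also $f_G+f_{\overline G}=1$, except on the tuples with a repeated entry, which have probability at most $r^2/n$.

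A \emph{Perron vector} of $f$ is a nonnegative maximizer $x$. Writing $\lambda=\Lambda(f)$, Lagrange multipliers give
\begin{equation}\label{eq:eigen}
\lambda x_v^{p-1}=\E_\sigma[f(v,\sigma)x_\sigma].
\end{equation}
Following~\cite{Aga}, we define the deficit vector $d$ by
\begin{equation}\label{eq:deficit}
d_v=(\E x)^{r-1}-\lambda x_v^{p-1}=\E_\sigma[(1-f(v,\sigma))x_\sigma]\ge0.
\end{equation}

We use two elementary facts. First, let $\psi\colon V^r\to\mathbb R$ be symmetric and put $\psi_1(v)=\E_\sigma\psi(v,\sigma)$. The functions $\psi_1(v_i)-\E\psi$ are projections of $\psi-\E\psi$ onto mutually orthogonal subspaces, so
\begin{equation}\label{eq:bessel}
r\Var\psi_1\le\Var\psi.
\end{equation}
Second, as $p\to\infty$,
\begin{equation}\label{eq:expand}
p\,(t^{1-1/p}-t)\to-t\ln t\quad\text{uniformly on bounded subsets of }[0,\infty).
\end{equation}

Let $\varphi(t)=t\ln t-t+1$. The last part of the next lemma is close in spirit to the entropic description of $\lambda^{(p)}$ by Chao and Yu~\cite{CY}.

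\begin{lemma}\label{lem:perron}
Let $f$ be a looped $r$-graph of density $a\ge1/20$. Let $\lambda=\Lambda(f)$, let $x$ be a Perron vector, and put $\xi=x^p$. As $p\to\infty$, the following hold uniformly in $r$, $n$, $f$ and $v$.
\begin{enumerate}
\item $\xi_v\le a^{-2}$ and $\lambda\xi_v\le g_v+o(1)$.
\item $r\,\E(\xi-g/a)^2=o(1)$.
\item $p(\lambda-a)=ra\,\E\varphi(g/a)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d_v\ge0$ and $\E x\le1$, we have $x_v^{p-1}\le1/\lambda\le1/a$, and so $\xi_v\le a^{-2}$. Next, $x_\sigma\le1+x_\sigma^p/p$ and $\E x_\sigma^p=1$. Hence \eqref{eq:eigen} gives $\lambda x_v^{p-1}\le g_v+1/p$, and part 1 follows from \eqref{eq:expand}.

Let $u=x_\tau$ for a random $\tau\in V^r$. Then $\E[u\mid f=1]=\lambda/a\ge1$ and $\E[u^p\mid f=1]\le1/a$. Therefore $\Var(u\mid f=1)\le a^{-2/p}-1=O(1/p)$. The function $\psi=f\cdot(u/\lambda-1/a)$ thus has mean $0$ and variance $O(1/p)$. By \eqref{eq:eigen}, $\psi_1=\xi-g/a$, so part 2 follows from \eqref{eq:bessel}.

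For part 3, we claim that
\begin{equation}\label{eq:sandwich}
r\,\E\varphi(g/a)\le p\ln(\lambda/a)\le r\,\E\varphi(\xi).
\end{equation}
For the first inequality, use the test vector $(g/a)^{1/p}$ and apply Jensen's inequality to the exponential function, conditionally on $f=1$. For the second, Jensen's inequality and \eqref{eq:eigen} give
\[
\frac\lambda a\ln\frac\lambda a\le\E[u\ln u\mid f=1]=\frac\lambda a\cdot\frac rp\,\E[\xi\ln\xi].
\]

For each $\varepsilon>0$ there is a constant $M_\varepsilon$ such that
\[
\varphi(t)\le\varphi(t')+\varepsilon(t'-1)^2+M_\varepsilon(t-t')^2\qquad(0\le t,t'\le400).
\]
For $t'<1/2$ this follows from uniform continuity. For $t'\ge1/2$ it follows from $\varphi(t)\le\varphi(t')+(t-t')\ln t'+(t-t')^2/t'$. Take $t=\xi_v$ and $t'=g_v/a$. Since $r\,\E(g/a-1)^2\le20$ by \eqref{eq:bessel}, part 2 shows that the outer terms of \eqref{eq:sandwich} differ by $o(1)$. Finally, $p(\lambda-a)=ap\ln(\lambda/a)+O(1/p)$ by \eqref{eq:holder}.
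\end{proof}

\section{A bound on the entropy of the degrees}\label{sec:entropy}

For $z\in[0,1]$ and $0<a<1$, let
\[
H(z)=-z\ln z-(1-z)\ln(1-z),\qquad \Phi(z)=\ln z\,\ln(1-z),\qquad D_a(z)=z\ln\frac za+(1-z)\ln\frac{1-z}{1-a},
\]
with values at the endpoints given by continuity. We also set $D_0(0)=D_1(1)=0$. We have
\begin{equation}\label{eq:phi2}
\Phi''(z)=-\frac2{z(1-z)}-\frac{\ln(1-z)}{z^2}-\frac{\ln z}{(1-z)^2}<0,
\end{equation}
because $\ln t<t-1$ for $t>1$. So $\Phi$ has the unique maximum $\Phi(1/2)=(\ln2)^2$.

For a looped $r$-graph $f$ with density $a$ and degrees $g$, define
\[
I(f)=r\,\E D_a(g).
\]
This is the sum of the mutual informations between $f$ and its $r$ arguments. Sums of this kind were studied for Boolean functions by Courtade and Kumar~\cite{CK}. Without symmetry, a function of a single argument attains the value $H(a)$. We show that symmetry lowers this to $\Phi(a)+o(1)$.

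For a nonconstant random variable $z\in[0,1]$ with mean $a$, let $\nu_z$ be the probability measure on $[0,1]$ given by
\[
\int\psi\,d\nu_z=\frac{\E[(z-a)^2\psi(z)]}{\Var z}.
\]

\begin{theorem}\label{thm:entropy}
\quad
\begin{enumerate}
\item Let $\delta_r$ be the supremum of $I(f)-\Phi(\E f)$ over all looped $r$-graphs. Then $\delta_r\to0$ as $r\to\infty$.
\item Suppose that a sequence of looped $r$-graphs satisfies $r\to\infty$, $a\to a_*\in(0,1)$ and $I(f)\to\Phi(a_*)$. Then every weak limit point of the measures $\nu_g$ is the point mass at $0$ or the point mass at $1$.
\end{enumerate}
\end{theorem}

The proof fixes a small proportion of the arguments of $f$ and applies the definition of $\delta_r$ to what remains. We need two lemmas. Fix $0<a<1$, write $b=1-a$, and define
\begin{align*}
Z&=\frac{zw}a+\frac{(1-z)(1-w)}b=1+\frac{(z-a)(w-a)}{ab},\\
K_a(z,w)&=Z-1-\ln Z\ \ge0,\\
\Psi_a(z)&=D_a(z)+\Phi(z)-\Phi(a)-\Phi'(a)(z-a).
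\end{align*}

\begin{lemma}\label{lem:chain}
Let $f$ be a looped $r$-graph of density $a\in(0,1)$, and let $z_k=\E[f\mid v_1,\dots,v_k]$. For $0\le k<r$,
\begin{equation}\label{eq:chain}
\E D_{z_k}(z_{k+1})\ge I(f)/r+\E K_a(z_k,g_{v_{k+1}}).
\end{equation}
Moreover, $\E D_a(z_k)\ge kI(f)/r$ for $0\le k\le r$. In particular, $I(f)\le H(a)$.
\end{lemma}

\begin{proof}
Write $z=z_k$, $\gamma=z_{k+1}$ and $w=g_{v_{k+1}}$. Since $\E[\gamma\mid v_{k+1}]=w$, the log-sum inequality gives
\[
\E D_z(\gamma)-\E D_a(w)=\E\Big[\gamma\ln\frac{\gamma}{zw/a}+(1-\gamma)\ln\frac{1-\gamma}{(1-z)(1-w)/b}\Big]\ge-\E\ln Z.
\]
The variables $z$ and $w$ are independent, so $\E Z=1$. This proves \eqref{eq:chain}. The other statements follow from the identities $\E D_a(z_{k+1})=\E D_a(z_k)+\E D_{z_k}(z_{k+1})$ and $\E D_a(z_r)=H(a)$.
\end{proof}

\begin{lemma}\label{lem:kernel}
The quotients $D_a(z)/(z-a)^2$ and $\Psi_a(z)/(z-a)^2$ extend to positive continuous functions of $(a,z)\in(0,1)\times[0,1]$. The quotient
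\[
Q_a(z,w)=\frac{\Phi(a)K_a(z,w)-\Psi_a(z)D_a(w)}{(z-a)^2(w-a)^2}
\]
extends to a continuous function from $(0,1)\times[0,1]^2$ to $[0,\infty]$. It vanishes only when $(z,w)$ is $(0,0)$ or $(1,1)$.
\end{lemma}

\begin{proof}
Both $D_a$ and $\Psi_a$ vanish at $a$, together with their first derivatives. We have $D_a''(z)=1/(z(1-z))$. With $t=z/(1-z)$, equation \eqref{eq:phi2} gives
\[
z^2\Psi_a''(z)=\ln(1+t)+t^2\ln(1+1/t)-t.
\]
The right side tends to $0$ as $t\to0$, and its derivative is $2t\big(\ln(1+1/t)-1/(1+t)\big)>0$. So $z^2\Psi_a''(z)$ is positive and strictly increasing. This proves the first statement. Since $(Z-1-\ln Z)/(Z-1)^2$ extends continuously to $Z=1$ and tends to $\infty$ as $Z\to0$, the function $Q_a$ also extends continuously. It remains to find its sign.

First let $w=1$. The numerator of $Q_a(z,1)$ is $\ln(1/a)\,\Delta(z)$, where
\[
\Delta(z)=\ln(1/b)\Big(\frac za-1-\ln\frac za\Big)-\Psi_a(z).
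\]
We have $\Delta(a)=\Delta'(a)=0$. From $\Phi'(a)=(\ln b)/a-(\ln a)/b$ we get $\Psi_a(1)=\ln(1/b)(b/a+\ln a)$, so $\Delta(1)=0$ as well. The function $z^2\Delta''(z)=\ln(1/b)-z^2\Psi_a''(z)$ is strictly decreasing. If $\Delta''(a)\le0$, then $\Delta$ would be strictly concave on $[a,1]$, which would give $\Delta(1)<0$. Hence $\Delta''(a)>0$, and $\Delta$ is strictly convex up to some point of $(a,1)$ and strictly concave after it. It follows that $Q_a(z,1)>0$ for $z\ne1$, and that $Q_a(1,1)=0$. By the symmetry $(a,z,w)\mapsto(1-a,1-z,1-w)$, we also have $Q_a(z,0)>0$ for $z\ne0$, and $Q_a(0,0)=0$.

Now fix $z$ and let $\Theta(w)=(w-a)^2Q_a(z,w)$. Then $\Theta(a)=\Theta'(a)=0$, and we have just shown that $\Theta(0),\Theta(1)\ge0$. With $\kappa=\Psi_a(z)/(z-a)^2>0$,
\[
\Theta''(w)=\frac{\Phi(a)}{(abZ)^2}-\frac{\kappa}{w(1-w)}.
\]
This has the sign of $\Phi(a)w(1-w)-\kappa(abZ)^2$, which is a strictly concave quadratic in $w$. So $\Theta''>0$ exactly on an open interval $J$, possibly empty, and $\Theta$ is strictly concave on each component of $(0,1)\setminus J$. If $a\notin J$, then $\Theta$ would be strictly concave on one entire side of $a$, and so $\Theta(0)<0$ or $\Theta(1)<0$. Hence $a\in J$ and $Q_a(z,a)=\Theta''(a)/2>0$. Convexity gives $\Theta>0$ on $\overline J\setminus\{a\}$, and concavity then gives $\Theta>0$ on $(0,1)\setminus J$.
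\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Constant functions and Lemma~\ref{lem:chain} show that $0\le\delta_r\le\ln2$. Let $\delta=\limsup\delta_r$. Consider any sequence of looped $r$-graphs with
\begin{equation}\label{eq:seq}
r\to\infty,\qquad a\to a_*\in(0,1),\qquad I:=I(f)\to\Phi(a_*)+\delta.
\end{equation}
If $\delta>0$, then such a sequence exists, because $I\le H(a)$ keeps $a$ away from $0$ and $1$.

Fix $0<\varepsilon<1/2$ and let $k=\lfloor\varepsilon r\rfloor$, $z=z_k$ and $w=g_{v_{k+1}}$. Fixing $v_1,\dots,v_k$ in $f$ leaves a looped $(r-k)$-graph, whose density is $z$ and whose degrees are the values of $z_{k+1}$. By Lemma~\ref{lem:chain},
\begin{align*}
(r-k)\big(I/r+\E K_a(z,w)\big)&\le\E\Phi(z)+\delta_{r-k}\\
&=\Phi(a)+\E\Psi_a(z)-\E D_a(z)+\delta_{r-k}\\
&\le\Phi(a)+\E\Psi_a(z)-kI/r+\delta_{r-k}.
\end{align*}
Together with \eqref{eq:seq}, this gives
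\begin{equation}\label{eq:upper}
(r-k)\,\E K_a(z,w)\le\E\Psi_a(z)+o(1).
\end{equation}
By Lemmas~\ref{lem:chain} and~\ref{lem:kernel}, each of $\Var z$ and $\E\Psi_a(z)$ is within a constant factor of $\E D_a(z)\ge kI/r$, and $r\Var w$ is within a constant factor of $I$. These constants depend only on $a_*$. By independence,
\[
\Phi(a)\,\E K_a(z,w)=\frac Ir\,\E\Psi_a(z)+\Var z\,\Var w\iint Q_a\,d\nu_z\,d\nu_g.
\]
Substitute this into \eqref{eq:upper} and divide by $\E\Psi_a(z)$, which is bounded away from $0$ for fixed $\varepsilon$. We obtain
\begin{equation}\label{eq:final}
\Phi(a_*)+\delta+c\iint Q_a\,d\nu_z\,d\nu_g\le\frac{\Phi(a_*)}{1-\varepsilon}+o(1),
\end{equation}
where $c>0$ depends only on $a_*$. Since $Q_a\ge0$ and $\varepsilon$ is arbitrary, $\delta=0$. This proves part 1.

A sequence as in part 2 therefore satisfies \eqref{eq:seq}. Suppose that $\nu_g\to\nu$ along a subsequence. For each $\varepsilon$, a weak limit point $\nu'_\varepsilon$ of $\nu_z$ along this subsequence satisfies $\iint\min(Q_{a_*},1)\,d\nu'_\varepsilon\,d\nu=O(\varepsilon)$, by \eqref{eq:final}. Let $\nu'$ be a weak limit point of $\nu'_\varepsilon$ as $\varepsilon\to0$. By Lemma~\ref{lem:kernel}, the product measure $\nu'\times\nu$ is supported on $\{(0,0),(1,1)\}$. So $\nu$ is the point mass at $0$ or at $1$.
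\end{proof}

\section{Maximizing \texorpdfstring{$\lambda^{(p)}(G)+\lambda^{(p)}(\overline G)$}{the sum}}\label{sec:max}

Suppose that Theorem~\ref{thm:structure} is false. Then there is a sequence of pairs $(r,p)$ with $r,p\to\infty$ such that each pair has counterexamples $G$ with arbitrarily many vertices.

Call a quantity \emph{negligible} if it is $O_{r,p}(n^{-1/2})$, uniformly in the hypergraph and the vertices involved. Only finitely many estimates of this kind occur below. For each pair $(r,p)$, choose a counterexample $G$ with $n$ so large that every negligible term is at most $(rp)^{-2}$ in absolute value. All limits in the proof of Theorem~\ref{thm:structure} are taken along this sequence, and constants implied by $O(\cdot)$ without subscripts are absolute.

Let $f=f_G$ have density $a$ and degrees $g$, and let $\bar f=f_{\overline G}$. The density and degrees of $\bar f$ are $1-a$ and $1-g$, up to negligible errors. Let $x$ and $y$ be Perron vectors of $f$ and $\bar f$, and put
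\[
\lambda=\Lambda(f),\qquad\mu=\Lambda(\bar f),\qquad\xi=x^p,\qquad\eta=y^p,\qquad T=\{v:g_v>3/4\},\qquad R=V\setminus T.
\]
We first find the approximate shape of $x$ and $y$.

\begin{lemma}\label{lem:approx}
After passing to a subsequence and possibly exchanging $G$ with $\overline G$, we have $a,\lambda,\mu\to1/2$ and
\begin{equation}\label{eq:approx}
r\,\Prob(T)\to\ln2,\qquad r\,\E\big[((\xi-2)^2+\eta^2)\one_T\big]\to0,\qquad r\,\E\big[((\xi-1)^2+(\eta-1)^2)\one_R\big]\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $G'$ be an $r$-graph on $V$ whose density lies in $[1/10,9/10]$. Applying Lemma~\ref{lem:perron}(3) to $G'$ and to its complement gives
\begin{equation}\label{eq:linear}
p\big(\Lambda(f_{G'})+\Lambda(f_{\overline{G'}})-1\big)=I(f_{G'})+o(1).
\end{equation}
Take $G'=CS^r_{n,k}$ with $k=\lceil(1-2^{-1/r})n\rceil$. Up to negligible errors, its density is $1/2$ and $k$ of its vertices have degree $1$. So $I(f_{G'})\ge(\ln2)^2-o(1)$. Since $G$ is extremal,
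\[
p(\lambda+\mu-1)\ge(\ln2)^2-o(1).
\]
By \eqref{eq:holder} and \eqref{eq:expand}, the left side is at most $H(a)+o(1)$. As $H(1/10)<(\ln2)^2$, we may apply \eqref{eq:linear} to $G$. Theorem~\ref{thm:entropy}(1) now gives $a\to1/2$ and $I(f)\to(\ln2)^2$, and \eqref{eq:holder} gives $\lambda,\mu\to1/2$.

By Theorem~\ref{thm:entropy}(2), we may assume that $\nu_g$ tends to the point mass at $1$. The quotient $D_{1/2}(z)/(z-1/2)^2$ equals $4\ln2$ at $z=1$, so $r\Var g\to(\ln2)/4$. Consequently
\[
r\,\Prob(T)\to\ln2,\qquad r\,\E[(1-g)^2\one_T]\to0,\qquad r\,\E[(g-a)^2\one_R]\to0.
\]
Lemma~\ref{lem:perron}(2), applied to $f$ and to $\bar f$, yields \eqref{eq:approx}.
\end{proof}

Since $\E\xi=\E\eta=1$, it follows from \eqref{eq:approx} that
\begin{equation}\label{eq:drift}
r\,\E[(\xi-1)\one_R]\to-\ln2,\qquad r\,\E[(\eta-1)\one_R]\to\ln2.
\end{equation}

Next we record the optimality conditions. The first two are hypergraph versions of conditions used for graphs in~\cite{BRTU,Liu}.

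\begin{lemma}\label{lem:optimal}
\quad
\begin{enumerate}
\item If $e\in G$, then $x_e\ge y_e$. If $e\in\overline G$, then $x_e\le y_e$.
\item For every vertex $v$, the quantity $\lambda\xi_v+\mu\eta_v-(\lambda+\mu)$ is negligible.
\item Uniformly in $v$, we have $\xi_v=2g_v+o(1)$ and $\eta_v=2(1-g_v)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If part 1 failed for $e$, then moving $e$ to the other hypergraph would increase $\lambda+\mu$.

For part 2, take distinct vertices $v$ and $w$. Delete all edges through $v$, and add $(e\setminus\{w\})\cup\{v\}$ for each remaining edge $e$ through $w$. Replace $x_v$ by $x_w$ and $y_v$ by $y_w$. The entries of $x$ and $y$ are bounded, by Lemma~\ref{lem:perron}(1). So by \eqref{eq:eigen}, the quantity $\E[f(\tau)x_\tau]$ changes by $\frac rn\lambda(\xi_w-\xi_v)+O_{r,p}(n^{-2})$, while $\E x^p$ changes by $(\xi_w-\xi_v)/n$. The same computation applies to the complement. After renormalizing both vectors, extremality gives
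\[
\frac rn\Big(1-\frac1p\Big)\big(\lambda\xi_w+\mu\eta_w-\lambda\xi_v-\mu\eta_v\big)\le O_{r,p}(n^{-2}).
\]
Thus the entries of $\lambda\xi+\mu\eta$ differ by $O_{r,p}(1/n)$, and their mean is $\lambda+\mu$.

Finally, Lemma~\ref{lem:perron}(1) gives $\lambda\xi_v\le g_v+o(1)$ and $\mu\eta_v\le1-g_v+o(1)$. By part 2 the left sides add up to $1+o(1)$, which proves part 3.
\end{proof}

Lemma~\ref{lem:approx} still allows a small set of exceptional vertices. We exclude them by comparing the deficit vector of $G$ with the Perron vector of $\overline G$.

\begin{lemma}\label{lem:deficit}
We have $(\xi_v,\eta_v)\to(2,0)$ uniformly for $v\in T$, and $(\xi_v,\eta_v)\to(1,1)$ uniformly for $v\in R$.
\end{lemma}

\begin{proof}
For $\sigma\in V^{r-1}$ let $W_\sigma=p(y_\sigma-x_\sigma)$, and for $v\in V$ let $L_v=\{\sigma:\bar f(v,\sigma)=1\}$. Let $d$ be the deficit vector of $f$. We compute $p(\mu y_v^{p-1}-d_v)$ in two ways. By \eqref{eq:deficit}, and by \eqref{eq:eigen} for $\bar f$,
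\[
p(\mu y_v^{p-1}-d_v)=\E[W\one_{L_v}]+o(1).
\]
By the definition of $d$, together with \eqref{eq:expand} and Lemma~\ref{lem:optimal},
\[
p(\mu y_v^{p-1}-d_v)=\kappa-\lambda\xi_v\ln\xi_v-\mu\eta_v\ln\eta_v+o(1)=\kappa-D_{1/2}(g_v)+o(1),
\]
where $\kappa=p\big(\lambda+\mu-(\E x)^{r-1}\big)$ does not depend on $v$.

Since $\Var g\to0$, we can choose a vertex $u$ with $g_u\to1/2$. Subtracting the identities for $u$ and $v$ gives
\[
\E[W\one_{L_u\setminus L_v}]-\E[W\one_{L_v\setminus L_u}]=D_{1/2}(g_v)+o(1).
\]
Put $\theta=p(x_u/y_u-1)$. Then $\theta\to0$, because $\xi_u,\eta_u\to1$. By Lemma~\ref{lem:optimal}(1), we have $W_\sigma\ge\theta x_\sigma$ on $L_u$. Off $L_u$ we have $W_\sigma\le\theta x_\sigma$, unless $(u,\sigma)$ has a repeated entry, and such tuples contribute negligibly. As $\E x_\sigma\le1$, we conclude that, uniformly in $v$,
\begin{equation}\label{eq:key}
\E\big[|W|\one_{L_u\triangle L_v}\big]\le D_{1/2}(g_v)+o(1).
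\end{equation}

We now determine the distribution of $W$. Let $j$ be the number of entries of $\sigma$ in $T$. By \eqref{eq:approx}, $j$ has bounded mean and $\Prob(j=0)\to1/2$. Moreover, with probability $1-o(1)$, all these $j$ entries have $\xi=2+o(1)$ and $\eta=o(1)$. By \eqref{eq:approx} and \eqref{eq:drift}, the sum of $\xi-1$ over the other entries tends to $-\ln2$ in probability, and the sum of $(\xi-1)^2$ over them tends to $0$. So the product of $\xi$ over these entries tends to $1/2$ in probability. In the same way, the product of $\eta$ over them tends to $2$. Thus, in probability,
\[
\xi_\sigma-2^{j-1}\to0,\qquad\eta_\sigma-2\cdot\one_{\{j=0\}}\to0.
\]
Since $W_\sigma=p(\eta_\sigma^{1/p}-\xi_\sigma^{1/p})$, it follows that $W\to\ln4$ on $\{j=0\}$ and $W\to-\infty$ on $\{j\ge1\}$, again in probability. By Lemma~\ref{lem:optimal}(1), it also follows that $\Prob(L_u\triangle\{j=0\})\to0$.

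Take any sequence of vertices $v$, and suppose that $g_v\to z$ along a subsequence. The right side of \eqref{eq:key} is bounded, so $\Prob(L_v\cap\{j\ge1\})\to0$. Since $\Prob(L_v)\to1-z$, we get $z\ge1/2$ and $\Prob(L_u\setminus L_v)\to z-1/2$. Now \eqref{eq:key} gives
\[
(z-1/2)\ln4\le D_{1/2}(z).
\]
The two sides agree at $z=1/2$ and at $z=1$, and the right side is strictly convex. Hence $z\in\{1/2,1\}$. The lemma follows from the definition of $T$ and Lemma~\ref{lem:optimal}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We show that, far enough along the sequence, the edges of $G$ are exactly the $r$-sets that meet $T$. This contradicts the choice of $G$.

\medskip\noindent\emph{Every $r$-set that meets $T$ is an edge.}
By Lemma~\ref{lem:deficit}, we may assume that $1/2\le\xi\le3$ and $\eta\le3$ at every vertex. Let $v\in T$. If $\bar f(v,\sigma)=1$, then $\eta_v\eta_\sigma/(\xi_v\xi_\sigma)\ge1$ by Lemma~\ref{lem:optimal}(1). Therefore
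\[
\mu\eta_v=\E_\sigma[\bar f(v,\sigma)y_vy_\sigma]\le\frac{\eta_v^{2+1/p}}{\xi_v^2}\Big(\E\,\frac{\eta^{2+1/p}}{\xi^2}\Big)^{r-1}.
\]
The function $(\xi,\eta)\mapsto\eta^{2+1/p}\xi^{-2}$ has second derivatives bounded by an absolute constant on $[1/2,3]\times[0,3]$. Expand it about $(1,1)$. Using $\E\xi=\E\eta=1$ and \eqref{eq:approx}, we get
\[
\E[\eta^{2+1/p}\xi^{-2}]=1+O(\Var\xi+\Var\eta)=1+O(1/r).
\]
Hence $\eta_v=O(\eta_v^2)$. Since $\eta\to0$ uniformly on $T$, eventually $\eta=0$ on $T$. Every $r$-set $e$ that meets $T$ then has $y_e=0<x_e$, and so it is an edge of $G$.

\medskip\noindent\emph{No edge lies inside $R$.}
Let $\E'$ and $\Var'$ refer to independent, uniformly random vertices of $R$. For $v\in R$ define
\[
h_v=\ln(\xi_v/\eta_v),\qquad\zeta_v=h_v-\E'h,\qquad\omega=r\,\E'\zeta^2,\qquad q_v=\E'_\sigma f(v,\sigma).
\]
Lemma~\ref{lem:deficit}, \eqref{eq:approx} and \eqref{eq:drift} give $\|\zeta\|_\infty\to0$, $\omega\to0$ and $r\,\E'h\to-\ln4<-1$.

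An edge $e\subseteq R$ has $\sum_{v\in e}h_v\ge0$. So eventually the sum of $\zeta$ over such an edge is at least $1$, even if one term is omitted. Markov's inequality for the fourth and second moments gives
\begin{equation}\label{eq:moments}
\E'f\le3\omega^2+\|\zeta\|_\infty^2\,\omega,\qquad q_v\le\omega\quad(v\in R).
\end{equation}

We claim that
\begin{equation}\label{eq:lip}
|h_v-h_w|=O\big(|q_v-q_w|+r^{-2}\big)\qquad(v,w\in R).
\end{equation}
Assume that $h_v>h_w$. We ignore the tuples $\sigma$ that have a repeated entry or contain $v$ or $w$, since they contribute negligibly. By Lemma~\ref{lem:optimal}(1), if $f(w,\sigma)=1$ then $f(v,\sigma)=1$. Let $M$ be the set of $\sigma$ with $f(v,\sigma)=1$ and $f(w,\sigma)=0$. By the first part of the proof, $M\subseteq R^{r-1}$, so $\Prob(M)\le|q_v-q_w|+O(r^{-2})$.

For $\sigma\in M$, the ratio $y_\sigma/x_\sigma$ lies between $x_w/y_w$ and $x_v/y_v$, so it is $1+o(1)$. Put $t=\lambda/(\lambda+\mu)$. By the weighted AM--GM inequality and Lemma~\ref{lem:optimal}(2), we have $x^ty^{1-t}\le1+O(r^{-2})$ at every vertex. Hence $\min(x_\sigma,y_\sigma)\le1+o(1)$, and so $x_\sigma,y_\sigma\le2$ on $M$. By \eqref{eq:eigen}, both $x_v^{p-1}-x_w^{p-1}$ and $y_v^{p-1}-y_w^{p-1}$ are therefore $O(|q_v-q_w|+r^{-2})$. Since $x^{p-1}$ and $y^{p-1}$ tend to $1$ uniformly on $R$, taking logarithms proves \eqref{eq:lip}.

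Square \eqref{eq:lip} and average over $v$ and $w$. Then apply \eqref{eq:bessel} to the restriction of $f$ to $R^r$, followed by \eqref{eq:moments}. This gives
\[
\omega=O\big(r\Var'q+r^{-3}\big)=O\big(\E'f+r^{-3}\big)\le o(1)\,\omega+O(r^{-3}).
\]
So $\omega=O(r^{-3})$. By \eqref{eq:moments} and \eqref{eq:lip}, we now have $\|\zeta\|_\infty=O(r^{-2})$. The sum of $\zeta$ over any $r$-set is then $O(1/r)$, which is eventually less than $1$. Hence $R$ contains no edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Let $p=r$. Let $G(t)$ be the blowup of $G$ in which each vertex is replaced by $t$ copies and each edge by a complete $r$-partite $r$-graph. Copying the entries of a Perron vector shows that $\Lambda(f_{G(t)})\ge\Lambda(f_G)$. The complement of $G(t)$ contains the blowup of $\overline G$, so also $\Lambda(f_{\overline{G(t)}})\ge\Lambda(f_{\overline G})$. By Theorem~\ref{thm:structure} and Proposition~\ref{prop:split}, as $t\to\infty$,
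\[
\frac{\lambda(G)+\lambda(\overline G)}{n^{r-1}}\le\Lambda(f_{G(t)})+\Lambda(f_{\overline{G(t)}})\le c_r+o(1).\qedhere
\]
\end{proof}

\section{A general bound for every \texorpdfstring{$r$}{r}}\label{sec:general}

Agarwal et al.~\cite{Aga} proved Terpai's theorem in the following form: every symmetric $\{0,1\}$-matrix $M$ of order $N$ satisfies
\begin{equation}\label{eq:terpai}
\lambda_1(M)+\lambda_1(J-M)\le\tfrac43N,
\end{equation}
where $J$ is the all-ones matrix. The left side is convex in $M$, so \eqref{eq:terpai} also holds for symmetric matrices with entries in $[0,1]$.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $p=r$, $k=\lfloor r/2\rfloor$ and $N=n^k$. Let $f=f_G$ have density $a$ and Perron vector $x$. For $\sigma,\tau\in V^k$, put $M_{\sigma\tau}=f(\sigma,\tau)$ if $r$ is even, and $M_{\sigma\tau}=\E_vf(\sigma,\tau,v)$ if $r$ is odd.

By the AM--GM inequality, a product of $r$ entries of $x$ is at most the average of the products of $x^{r/(2k)}$ over $2k$ of the $r$ positions. Together with H\"older's inequality, this gives
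\[
\Lambda(f)\le\E\big[M_{\sigma\tau}(x_\sigma x_\tau)^{r/(2k)}\big]\le a^{1-1/k}\Big(\E\big[M_{\sigma\tau}(x_\sigma x_\tau)^{r/2}\big]\Big)^{1/k}\le a^{1-1/k}\Big(\frac{\lambda_1(M)}N\Big)^{1/k}.
\]
In the same way, $\Lambda(f_{\overline G})\le\Lambda(1-f)\le(1-a)^{1-1/k}(\lambda_1(J-M)/N)^{1/k}$. By H\"older's inequality and \eqref{eq:terpai}, the sum of the two bounds is at most $(4/3)^{1/k}$.
\end{proof}

\end{document}
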